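\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm E}
\newcommand{\D}{\mathrm D}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\GD}{\Gamma_{\mathrm{Dir}}}
\newcommand{\GN}{\Gamma_{\mathrm{Neu}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\am}{a_{\mathrm m}}
\newcommand{\td}{\tilde d}
\newcommand{\fm}{\mathfrak m}
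\newcommand{\fr}{\mathfrak r}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfq}{\mathsf q}
\newcommand{\sfu}{\mathsf u}
\newcommand{\sfz}{\mathsf z}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfw}{\mathsf w}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nn}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}

\begin{document}
\title[Balanced Viscosity solutions for damage and perfect plasticity]
{A direct construction of Balanced Viscosity solutions for damage coupled
with perfect plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a shorter proof of the theorem of Crismale and Rossi on the joint
vanishing-viscosity and vanishing-hardening limit of an elasto-plastic damage
system. The length of the viscous trajectories is controlled by one scalar
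differential inequality, valid for every viscous solution. The limit is
identified by freezing the coefficients of the energy identity on short
intervals. For initial data out of equilibrium, where the original argument
gives a constant depending on the rate parameter, we supply the missing
estimate.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the evolution of the displacement $u+w$, the plastic strain
$p$ and the damage variable $z$ of a body $\Omega$, driven by a boundary
displacement $w$, a volume force $f$ and a traction $g$. With the elastic strain
$e=\E(u+w)-p$ and the stress $\sigma=\bC(z)e$, the equations are
\begin{equation}\label{sys}
\begin{aligned}
&-\dv(\eps\nu\bD\E u'+\sigma)=f,\\
&\partial\mathrm R(z')+\eps z'+A_{\mathrm m}z+W'(z)\ni-\tfrac12\bC'(z)e:e,\\
&\partial_{p'}H(z,p')+\eps\nu p'+\mu p\ni\sigma_\D .
\end{aligned}
\end{equation}
Here $\eps$ is a viscosity, $\nu$ a ratio of relaxation times and $\mu$ a
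hardening modulus. For $\eps=\mu=0$ one obtains the rate-independent model of
\cite{AMV}, whose Energetic solutions were constructed in \cite{Cri}.

\subsection*{The vanishing-viscosity approach}
Balanced Viscosity (BV) solutions are limits of viscous trajectories
parameterized by arclength \cite{EM,MRS}. For the present model they were first
obtained in \cite{CL}, with viscosity in $z$ alone. The main result of Crismale
and Rossi \cite[Theorem 7.9]{CR} is that solutions of \eqref{sys} converge to a
BV solution as $\eps,\nu,\mu\to0$ with $\nu\le\mu$. These solutions are further
characterized in \cite{CLR1}, and a different regularization is studied in
\cite{CLR2}. The only proof of the theorem that we know is the one in \cite{CR}.
It derives the uniform estimates on a time-discrete scheme, using three discrete
Gronwall lemmas. It then passes to the limit in each term of an
Energy-Dissipation balance by semicontinuity theorems for integral functionals.

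\subsection*{Our results}
We prove this result in Theorem \ref{main}, for an arbitrary choice of viscous
solutions. There are two simplifications.
\begin{enumerate}
\item Let $y$ be the slope of the energy. The function $Y=(\eps^2+y^2)^{1/2}$
satisfies a differential inequality whose integral \emph{is} the length estimate
(Proposition \ref{diff}). No Gronwall lemma enters this step. Time
discretization serves only to produce a solution for fixed parameters.
\item We freeze the coefficients of the energy identity on $[s,s+h]$, let the
parameters vanish, and then let $h\downarrow0$. This requires only the
semicontinuity of functionals of the space variable.
\end{enumerate}
These two arguments prove the theorem whenever $y(0)$ stays bounded. In general
$y(0)$ is of order $\nu^{-1/2}$, and then the argument in \cite{CR} does not give
a uniform bound either (Remark \ref{gap}). We cover such data by an inequality
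of \L ojasiewicz type, Lemma \ref{loj}, which has no counterpart in \cite{CR} and
is used for nothing else. Remarks \ref{remW} and \ref{remw} record two small
corrections to the formulation in \cite{CR}.

Several ingredients are borrowed. Bounding the length by differentiating the
equation in time is the method of \cite{MZ,KRZ,MRS,CL}. From \cite{CR} we take
the bound for $\|p'\|_1$ in \eqref{ptw}, the description of the slopes as
suprema, and the chain-rule inequality. The localization in Lemma \ref{dual}
follows \cite{DDM,FG}. The fact that $u$ and $p$ are out of equilibrium only in
an initial phase was found in \cite{CLR1}. The proof of Lemma \ref{loj} combines
hole filling \cite{Wid} with a local regularization in the spirit of \cite{Mul}.

\smallskip\noindent\textbf{Plan of the paper.}
Section \ref{s2} lists the assumptions. The viscous system is solved in Section
\ref{s3} and estimated in Section \ref{s4}. The limit is taken in Section
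\ref{s5}. The Appendix proves Lemma \ref{loj}.

\section{Setup}\label{s2}
\begin{notation}
We write $\E v$ for the symmetric gradient, $\odot$ for the symmetrized tensor
product, $\mathbb M_\D$ for the trace-free symmetric matrices and $\sigma_\D$ for
the projection of $\sigma$ on $\mathbb M_\D$. The $L^r$ norm is $\|\cdot\|_r$, and
$\|\cdot\|_1$ also denotes the total variation of a measure. Integrals without a
domain are over $\Omega$. Throughout, $0<\eps\le1$ and $0<\nu\le\mu\le1$. Except
in the proof of Proposition \ref{ex}, constants $c,C>0$ do not depend on
$\eps,\nu,\mu$.
\end{notation}

\noindent\textbf{The reference configuration.}
$\Omega\subset\R^n$, $n\in\{2,3\}$, is a bounded Lipschitz domain. Its boundary
is the disjoint union of relatively open sets $\GD\ne\emptyset$, $\GN$ and their
common relative boundary $\Sigma$. The set $\Sigma$ is a $C^2$ manifold of
dimension $n-2$, near which $\partial\Omega$ is $C^2$. We put
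$\Gamma=\GN\cup\Sigma$. By the Lipschitz property there is $R_0>0$ such that each
$x\in\overline\Omega$ has an open cone $\mathcal C_x$, of fixed aperture and
height, with
\begin{equation}\label{cone}
(\overline\Omega\cap B(x,R_0))+\mathcal C_x\subset\Omega,\qquad
(B(x,R_0)\setminus\Omega)-\mathcal C_x\subset\R^n\setminus\overline\Omega .
\end{equation}

\noindent\textbf{The tensors.}
$\bC\in C^{1,1}([0,\infty))$ and $\bD\in C^0(\overline\Omega)$ are symmetric,
bounded and uniformly positive definite on symmetric matrices, and $\bC'\ge0$. Set
\[
V=\{v\in H^1(\Omega;\R^n):v=0\text{ on }\GD\},\qquad P=L^2(\Omega;\mathbb M_\D),
\]
with $\|v\|_V^2=\int\bD\E v:\E v$ and $|(v,\pi)|^2=\|v\|_V^2+\|\pi\|_2^2$. Recall
that $\|v\|_{\BD}\le C\|\E v\|_1$ on $V$ \cite{Tem}.

\smallskip\noindent\textbf{The stored energy.}
The space $Z=H^{\mathrm m}(\Omega)$, $\mathrm m>n/2$, has the norm
$\|z\|_Z^2=\|z\|_2^2+\am(z,z)$, where $\am$ is the nonnegative symmetric form of
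$A_{\mathrm m}$. It embeds in a H\"older space, so for some $\theta\in(0,1)$
\begin{equation}\label{int}
Z\subset C^{0,\theta}(\overline\Omega),\qquad
\|\zeta\|_\infty\le C\|\zeta\|_1^\theta\|\zeta\|_Z^{1-\theta}.
\end{equation}
We set
\[
\cG(z,e)=\int\big(\tfrac12\bC(z)e:e+W(z)\big)+\tfrac12\am(z,z).
\]
The function $W\ge0$ is $C^2$ on $(0,\infty)$ and infinite elsewhere. It blows up
at $0$ so fast that
\begin{equation}\label{pos}
\text{a bound on }\|z\|_Z+\textstyle\int W(z)\text{ gives a positive lower
bound on }z.
\end{equation}

\begin{remark}\label{remW}
In \cite{CR} the blow-up condition is written $s^{2n}W(s)\to\infty$, and it is
used through \eqref{pos}, which gives a meaning to $W'(z)$. If
$Z\subset C^{0,\gamma}$ and $\min z\le s$, then $z\le2s$ on a set of measure at
least $cs^{n/\gamma}$. Hence \eqref{pos} follows from
$s^{n/\gamma}W(s)\to\infty$. The exponent $2n$, inherited from \cite{CL},
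corresponds to $\gamma=1/2$. If $Z\not\subset C^{0,1/2}$, it has to be read as
$n/\gamma$, in \cite{CR} as well as here.
\end{remark}

\noindent\textbf{The dissipation potentials.}
With $\kappa>0$, let $\cR(\zeta)=\kappa\|\zeta\|_1$ if $\zeta\le0$, and
$\cR(\zeta)=\infty$ otherwise. The closed convex sets $K(z)\subset\mathbb M_\D$
lie between two fixed balls centered at $0$. They are nondecreasing in $z$ and
Lipschitz in $z$ for the Hausdorff distance. Let $H(z,\cdot)$ be the support
function of $K(z)$. For a function or measure $\pi$ put
$\cH(z,\pi)=\int_{\Omega\cup\GD}H(z,\frac{d\pi}{d|\pi|})\,d|\pi|$. Then
\begin{equation}\label{lipH}
|\cH(z_1,\pi)-\cH(z_2,\pi)|\le C\|z_1-z_2\|_\infty\|\pi\|_1 .
\end{equation}
If $\pi$ is supported in $B(x,R_0)$, its \emph{inward mollification} $\pi_r$ is
the convolution with a smooth probability density that is bounded by $Cr^{-n}$
and supported in $\mathcal C_x\cap B(0,r)$. By \eqref{cone}, $\pi_r$ is supported
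in $\Omega$. Fubini's theorem and \eqref{int} give
\begin{equation}\label{moll}
\int\sigma:\pi_r\le\cH(z,\pi)+Cr^\theta\|z\|_Z\|\pi\|_1
\qquad\text{if }\sigma_\D\in K(z)\text{ a.e.}
\end{equation}

\noindent\textbf{The data.}
We assume $w\in H^1(0,T;H^1)$, $f\in H^1(0,T;L^n)$ and
$g\in H^1(0,T;L^\infty(\GN))$. For $v\in\BD(\Omega)$ set
$\la F,v\ra=\int f\cdot v+\int_{\GN}g\cdot v$. The safe-load condition provides
$\rho\in H^1(0,T;L^2)$ and $\alpha>0$ with
\begin{equation}\label{safe}
\int\rho:\E v=\la F,v\ra\quad(v\in V),\qquad
\rho_\D+\xi\in K(0)\quad(\xi\in\mathbb M_\D,\ |\xi|\le\alpha).
\end{equation}
In particular $H(z,\pi)-\rho:\pi\ge\alpha|\pi|$. We put
\[
L=1+\|w'\|_{H^1}+\|F'\|_{\BD^*}+\|\rho'\|_2\in L^2(0,T).
\]
The initial datum $q_0=(u_0,z_0,p_0)\in Q:=V\times Z\times P$ has elastic strain
$e_0$ and satisfies
\begin{equation}\label{init}
z_0\le1,\qquad W(z_0)\in L^1,\qquad \D_z\cG(z_0,e_0)\in L^2 .
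\end{equation}
The remaining hypotheses of \cite{CR} will not be needed.

\section{The viscous system}\label{s3}
The driving energy is
$\cE_\mu(t,q)=\cG(z,e)+\frac\mu2\|p\|_2^2-\la F(t),u+w(t)\ra$. For
$\xi=(v,\zeta,\pi)\in Q$ we have
\begin{align*}
\la\D\cE_\mu(t,q),\xi\ra&=\int\sigma:(\E v-\pi)+\mu\int p:\pi-\la F,v\ra
+\la\D_z\cG,\zeta\ra,\\
\la\D_z\cG,\zeta\ra&=\am(z,\zeta)+\int\big(W'(z)+\tfrac12\bC'(z)e:e\big)\zeta,\\
\partial_t\cE_\mu(t,q)&=\int\sigma:\E w'-\la F',u+w\ra-\la F,w'\ra .
\end{align*}
Since $\bC'\ge0$, the following holds on sets where $z$ is bounded away from $0$:
\begin{equation}\label{usc}
\text{for }\zeta\le0,\ \la\D_z\cG(z,e),\zeta\ra\text{ is sequentially weakly
upper semicontinuous on }Z\times L^2 .
\end{equation}
Let $\Psi(z;\xi)=\cR(\zeta)+\cH(z,\pi)$ and
$|\xi|_\nu^2=\nu|(v,\pi)|^2+\|\zeta\|_2^2$, with scalar product
$(\cdot,\cdot)_\nu$. A \emph{viscous solution} is a curve $q\in H^1(0,T;Q)$ with
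$q(0)=q_0$ and $\sup_t\int W(z)<\infty$ such that, for a.e.\ $t$,
\begin{equation}\label{VI}
\Psi(z;\xi)+\eps(q',\xi)_\nu+\la\D\cE_\mu(t,q),\xi\ra\ge0\quad\forall\xi\in Q,
\qquad\text{with equality for }\xi=q'.
\end{equation}
As $\Psi(z;\cdot)$ is convex and $1$-homogeneous, this is the weak form
\cite[Problem 3.1]{CR} of \eqref{sys}. Both the inequality and the equality hold
separately for each of the three components. Define the slopes
\begin{align*}
d_\mu(t,q)&=\sup\{-\la\D\cE_\mu(t,q),(v,0,\pi)\ra-\cH(z,\pi):
(v,\pi)\in V\times P,\ |(v,\pi)|\le1\},\\
\td(t,q)&=\sup\{-\la\D_z\cG(z,e),\zeta\ra-\cR(\zeta):\zeta\in Z,\ \|\zeta\|_2\le1\},
\end{align*}
and $y=(d_\mu^2/\nu+\td^2)^{1/2}$. By convex duality, $d_\mu$ and $\td$ are the
distances of the forces from the stable sets used in \cite{CR}. At every state
with $y<\infty$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{slope}
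\Psi(z;\xi)+\la\D\cE_\mu(t,q),\xi\ra\ge-y|\xi|_\nu\qquad\forall\xi\in Q.
\end{equation}
Along a viscous solution, \eqref{VI} shows that for a.e.\ $t$
\begin{equation}\label{speed}
d_\mu=\eps\nu|(u',p')|,\qquad\td=\eps\|z'\|_2,\qquad y=\eps|q'|_\nu .
\end{equation}

\begin{proposition}\label{ex}
A viscous solution exists.
\end{proposition}
\begin{proof}
Here constants may depend on $\eps,\nu,\mu$. Let $\tau=T/N$, $t_j=j\tau$ and
$q^0=q_0$. By the direct method, choose $q^j$ minimizing
\[
\cE_\mu(t_j,q)+\Psi(z^{j-1};q-q^{j-1})+\tfrac{\eps}{2\tau}|q-q^{j-1}|_\nu^2 ,
\]
and write $\dot q^j=(q^j-q^{j-1})/\tau$. For $0\le z\le1$ we have
$\cE_\mu\ge c\|q\|_Q^2-C$ and $|\partial_t\cE_\mu|\le CL(1+\|q\|_Q)$. Comparison
with $q^{j-1}$ and Gronwall's lemma therefore bound $\cE_\mu(t_j,q^j)$ and
$\sum\tau|\dot q^j|_\nu^2$. By \eqref{pos}, $z^j\ge c$. The optimality condition
is \eqref{VI} at $(t_j,q^j)$, with $\dot q^j$ for $q'$ and with
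$\Psi(z^{j-1};\cdot)$.

Subtract the $z$-inequality at step $j-1$, tested by $\dot z^j$, from the
$z$-equality at step $j$:
\[
\tfrac\eps2\big(\|\dot z^j\|_2^2-\|\dot z^{j-1}\|_2^2\big)
+\tau\am(\dot z^j,\dot z^j)
\le C\tau\|\dot z^j\|_\infty\big(\|\dot z^j\|_\infty+\|\dot e^j\|_2\big).
\]
This also holds for $j=1$ if $\|\dot z^0\|_2$ stands for
$\|\D_z\cG(z_0,e_0)\|_2/\eps$. Summing and using \eqref{int} and Young's
inequality, we get $\sum\tau\|\dot q^j\|_Q^2\le C$.

Along a subsequence, the affine interpolants thus converge weakly in
$H^1(0,T;Q)$ to some $q$, and their $z$-components converge uniformly. The
piecewise constant interpolants differ from them by $O(\sqrt\tau)$ in $Q$. For
fixed $\xi$, the discrete inequality integrated over any interval passes to the
limit by \eqref{usc}. By separability, the inequality in \eqref{VI} follows.

Since $\D\cE_\mu(t,\cdot)$ is Lipschitz on bounded sets with $z\ge c$, the
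discrete equalities add up to
\[
\cE_\mu(T,q^N)+\sum_j\tau\big(\Psi(z^{j-1};\dot q^j)+\eps|\dot q^j|_\nu^2\big)
\le\cE_\mu(0,q_0)+\sum_j\int_{t_{j-1}}^{t_j}\partial_t\cE_\mu(t,q^{j-1})\,dt+C\tau .
\]
Weak lower semicontinuity, \eqref{lipH} and the chain rule now give
\[
\int_0^T\big(\Psi(z;q')+\eps|q'|_\nu^2+\la\D\cE_\mu(t,q),q'\ra\big)\,dt\le0.
\]
The integrand is nonnegative, so it vanishes a.e.
\end{proof}

\section{A priori estimates}\label{s4}
Let $q$ be any viscous solution. Our aim is to bound the integral of
\[
J=L+\|e'\|_2+\|z'\|_Z+\sqrt\mu\,\|p'\|_2 .
\]
By \eqref{speed}, the equality in \eqref{VI} is the energy identity
\begin{equation}\label{EI}
\frac d{dt}\Big(\cG+\frac\mu2\|p\|_2^2\Big)+\cR(z')+\cH(z,p')-\la F,u'\ra
+d_\mu|(u',p')|+\td\|z'\|_2=\int\sigma:\E w'.
\end{equation}

\begin{lemma}[Basic estimates]
We have $c\le z\le1$ and
\begin{gather}
\sup_t\big(\|e\|_2+\|z\|_Z+\sqrt\mu\|p\|_2\big)
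+\int_0^T\big(\|z'\|_1+\eps|q'|_\nu^2\big)dt\le C,\label{en}\\
\|p'\|_1+\|u'\|_{\BD}+\sqrt\mu\|u'\|_V+|q'|_\nu+\eps|q'|_\nu^2\le CJ
\qquad\text{a.e.}\label{ptw}
\end{gather}
\end{lemma}
\begin{proof}
Insert $\la F,u'\ra=\int\rho:(e'+p'-\E w')$ in \eqref{EI}. By \eqref{safe},
\[
\frac d{dt}\Big(\cG+\frac\mu2\|p\|_2^2-\int\rho:e\Big)+\kappa\|z'\|_1
+\eps|q'|_\nu^2\le CL(1+\|e\|_2).
\]
Gronwall's lemma gives \eqref{en} and a bound on $\int W(z)$, whence $z\ge c$.
In the same way, the $(u,p)$-part of the equality in \eqref{VI} gives
\[
\alpha\|p'\|_1+\eps\nu|(u',p')|^2\le\int(\rho-\sigma):(e'-\E w')-\mu\int p:p'\le CJ.
\]
The $z$-part gives $\eps\|z'\|_2^2\le C\|z'\|_Z$. The rest of \eqref{ptw} follows
from $\E u'=e'+p'-\E w'$ and $\nu\le\mu$.
\end{proof}

\subsection{The differential inequality}
Put $Y=(\eps^2+y^2)^{1/2}$ and $r=Y/(\eps J)$. Since $J\ge1$, \eqref{speed} and
\eqref{ptw} give
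\begin{equation}\label{r}
r\le C\min\{1,1/Y\}\qquad\text{a.e.}
\end{equation}
Moreover $Y(0)\le C/\sqrt\nu$, by \eqref{init}.

\begin{proposition}\label{diff}
There is a function $\ell\ge0$ with $\int_0^T\ell\,dt\le C$ such that
\begin{equation}\label{DI}
Y(t_2)+c\int_{t_1}^{t_2}\frac Jr\,dt\le Y(t_1)+\int_{t_1}^{t_2}\ell\,dt
\end{equation}
for all $t_1<t_2$ outside a null subset of $(0,T]$. In particular,
\begin{equation}\label{len0}
\int_0^TJ\,dt\le C(1+y(0)).
\end{equation}
\end{proposition}
\begin{proof}
Let $h>0$ and $s=\max\{t-h,0\}$. Subtract \eqref{slope} at time $s$, with
$\xi=q'(t)$, from the equality in \eqref{VI} at time $t$. By \eqref{lipH},
\[
\big(y(t)-y(s)\big)\frac{y(t)}\eps\le I_h(t):=C\|z(t)-z(s)\|_\infty\|p'(t)\|_1
-\la\D\cE_\mu(t,q(t))-\D\cE_\mu(s,q(s)),q'(t)\ra .
\]
Since $Y(t)Y(s)\ge\eps^2+y(t)y(s)$, we may replace $y$ by $Y$ on the left. Thus
\begin{equation}\label{two}
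Y(t)-Y(s)\le\frac{\eps}{Y(t)}I_h(t),\qquad\text{where }\frac\eps{Y(t)}\le1 .
\end{equation}
The difference quotients of $z,e,p,\sigma,F$ converge in $L^2(0,T)$ with values
in the respective spaces. Also $W'$ and $\bC'$ are Lipschitz on $[c,1]$. Hence
$I_h/h$ is bounded above by functions converging in $L^1(0,T)$ to
\[
I=-\int\sigma':(e'-\E w')-\mu\|p'\|_2^2-\am(z',z')+\la F',u'\ra
+C\|z'\|_\infty\big(\|p'\|_1+\|z'\|_\infty+\|e'\|_2\big).
\]
Use $\sigma'=\bC(z)e'+z'\bC'(z)e$, \eqref{en} and \eqref{ptw}, and then
\eqref{int} and Young's inequality:
\[
I\le-2cJ^2+C(L+\|z'\|_\infty)J\le-cJ^2+C(L^2+\|z'\|_1^2).
\]
As $\eps\le Y$ and $\eps\|z'\|_1\le CY$, we obtain $\eps I/Y\le-cJ/r+\ell$ with
$\ell=C(L^2+\|z'\|_1)$. Divide \eqref{two} by $h$, integrate over $(t_1,t_2)$ and
let $h\downarrow0$. This proves \eqref{DI} whenever $t_1,t_2$ are Lebesgue points
of $Y$, and also for $t_1=0$. Finally \eqref{len0} follows from $r\le C$.
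\end{proof}

\begin{remark}\label{gap}
In Step 6 of the proof of \cite[Proposition 4.4]{CR}, the parameter $\rho$ of
\cite[Lemma A.3]{CR} must dominate the norm of $\D\cE_\mu(0,q_0)$ dual to
$|\cdot|_\nu$. This norm is at least $y(0)$, and it is of order $\nu^{-1/2}$ if,
for instance, $u_0$ is not in equilibrium. So \eqref{len0} already covers the
data for which that argument gives a uniform bound. For these data the reader may
go directly to Section \ref{s5}.
\end{remark}

\subsection{Initial data out of equilibrium}
To remove $y(0)$ from \eqref{len0}, we improve \eqref{r} to a bound that is
integrable in $Y$. The next lemma is proved in the Appendix.

\begin{lemma}\label{loj}
There is $\beta\in(0,1)$ such that $d_\mu^2\le C\omega(d_\mu)\,\eps\nu J$ a.e.,
where
\[
\omega(d)=d^\beta+\min\{d/\sqrt\mu,\sqrt\mu/d\}^\beta .
\]
\end{lemma}

\begin{proposition}[Length estimate]\label{len}
$\int_0^TJ\,dt\le C$.
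\end{proposition}
\begin{proof}
By \eqref{DI}, $Y$ is a.e.\ the sum of a primitive of $\ell-cJ/r$ and a
nonincreasing function. Let $\phi\ge0$ be continuous on $(0,\infty)$. The chain
rule for functions of bounded variation gives, for a.e.\ $t$,
\begin{equation}\label{phi}
c\int_0^t\phi(Y)\frac Jr\le\int_{Y(t)}^{Y(0)}\phi+\int_0^t\phi(Y)\ell .
\end{equation}

\emph{Step 1: the damage variable.}
By \eqref{init}, $|\am(z_0,\zeta)|\le C\|\zeta\|_\infty$. Also $\|z'\|_1\le CrJ$.
So the $z$-equality in \eqref{VI}, \eqref{int} and \eqref{r} yield
\begin{equation}\label{zeq}
\eps\|z'\|_2^2+\am(z-z_0,z')\le C\|z'\|_\infty\le Cr^\theta J\le CY^{-\theta}J .
\end{equation}
Suppose $Y(t)\ge Y_*:=2+2\int_0^T\ell$. Then $Y\ge Y(t)/2$ a.e.\ on $(0,t)$, by
\eqref{DI}. Integrate \eqref{zeq}, and use \eqref{r} and \eqref{phi} with
$\phi(Y)=Y^{-1-\theta}$:
\[
\am(z(t)-z_0,z(t)-z_0)\le C\int_0^tY^{-1-\theta}\frac Jr\le CY(t)^{-\theta}.
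\]
Inserting this in \eqref{zeq}, we find $\td^2\le C\eps Y^{-\theta/2}J$ a.e.\ on
$\{Y\ge Y_*\}$.

\emph{Step 2: conclusion.}
Where $Y\ge Y_*$, either $\td\ge Y/2$ or $\sqrt\nu Y/2\le d_\mu\le\sqrt\nu Y$.
Apply Step 1 in the first case and Lemma \ref{loj} in the second. Together with
$r\le C$, this gives a.e.\ on $(0,T)$
\[
r\le C\phi(Y),\qquad
\phi(Y):=\min\Big\{1,\ Y^{-1-\theta/2}+\frac{\omega(\sqrt\nu Y)}Y\Big\}.
\]
Since $\sqrt\nu Y(0)\le C$, \eqref{phi} yields
$\int_0^TJ\le C+C\int_0^C\omega(x)\,\frac{dx}x$. The last integral is bounded
independently of $\mu$.
\end{proof}

\section{The vanishing-hardening limit}\label{s5}
\subsection*{Stress-strain duality}
A triple $(v,\eta,\pi)\in\BD(\Omega)\times L^2\times
\mathrm M_{\mathrm b}(\Omega\cup\GD;\mathbb M_\D)$ is \emph{compatible} if
$\E v=\eta+\pi$ in $\Omega$ and $\pi=-v\odot\mathrm n\,\mathcal H^{n-1}$ on $\GD$.
Equivalently, the extensions by zero satisfy $\E v=\eta+\pi$ in
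$\Omega':=\R^n\setminus\Gamma$. Hence compatibility is preserved by weak$^*$
limits.

We use the following result of \cite[Section 6]{FG}. Let $\sigma\in L^2$ satisfy
$\sigma_\D\in L^\infty$ and $\int\sigma:\E v=\la F(t),v\ra$ on $V$. Then
$\sigma\in L^r$ for all $r<\infty$. Moreover, for every compatible triple,
\[
\la[\sigma_\D:\pi],\varphi\ra:=\int\varphi f\cdot v
-\int\sigma:(\varphi\eta+v\odot\nabla\varphi),\qquad\varphi\in C_c^\infty(\Omega'),
\]
defines a bounded measure, and
$[\sigma_\D:\pi](\Omega')=\la F(t),v\ra-\int\sigma:\eta$.

\begin{lemma}\label{dual}
Fix $t$ and $0\le z\in Z$. On compatible triples let
$\cN(t,z;v,\pi)=\cH(z,\pi)-\la F(t),v\ra$.
\begin{enumerate}
\item If $\sigma$ is as above and $\sigma_\D\in K(z)$ a.e., then
$\cN(t,z;v,\pi)\ge-\int\sigma:\eta$.
\item $\cN(t,z;\cdot)$ is lower semicontinuous along weakly$^*$ convergent
sequences of compatible triples.
\end{enumerate}
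\end{lemma}
\begin{proof}
Let $0\le\varphi\in C_c^\infty(\Omega')$ have small support. Testing the
equilibrium equation by the inward mollification $(\varphi v)_r$ gives
\[
\int\sigma:(\varphi\pi)_r=\int f\cdot(\varphi v)_r
-\int\sigma:(\varphi\eta+v\odot\nabla\varphi)_r .
\]
Let $r\downarrow0$, recalling that $v\in L^{n/(n-1)}$. By \eqref{moll},
$\la[\sigma_\D:\pi],\varphi\ra\le\cH(z,\varphi\pi)$. A partition of unity extends
this to all $\varphi\ge0$. Therefore
\[
\cN(t,z;v,\pi)+\int\sigma:\eta=\sup_{\varphi\in C_c^\infty(\Omega';[0,1])}
\big(\cH(z,\varphi\pi)-\la[\sigma_\D:\pi],\varphi\ra\big)\ge0,
\]
which is (1). For (2), take $\sigma=\rho(t)$. Each term in the supremum is lower
semicontinuous by Reshetnyak's theorem \cite[Theorem 2.38]{AFP}.
\end{proof}

\subsection*{Balanced Viscosity solutions}
A state of the perfectly plastic system is a triple $q=(u,z,p)$ with $z\in Z$
and $(u,e-\E w(t),p)$ compatible for some $e\in L^2$. The quantities $\cE_0$,
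$d_0$ and $\td$ make sense on such states when $z>0$. The condition $d_0=0$ says
that $\sigma$ satisfies the assumptions of Lemma \ref{dual}(1). The contact
potential of \cite{CR} is
\[
\cM(t,q,t',q')=\cR(z')+\cH(z,p')+
\begin{cases}
0&\text{if }t'>0,\ d_0=\td=0,\\
d_0|(u',p')|&\text{if }t'=0,\ d_0>0,\ z'=0,\\
\td\,\|z'\|_2&\text{if }t'=0,\ d_0=0,\ \td<\infty,\\
+\infty&\text{otherwise.}
\end{cases}
\]
Derivatives in $\BD$ and $\mathrm M_{\mathrm b}$ are weak$^*$ derivatives. For an
absolutely continuous curve they exist a.e., and the integral of their norm
bounds the increments \cite[Theorem 7.1]{DDM}.

\begin{definition}[{\cite[Definitions 7.2 and 7.3]{CR}}]
A curve $(\sft,\sfq)$ on $[0,S]$ is \emph{admissible} if
\begin{itemize}
\item[-] $\sft$ is nondecreasing, and $(\sft,\sfu,\sfz,\sfp,\sfe)$ is absolutely
continuous in $[0,T]\times\BD\times Z\times\mathrm M_{\mathrm b}\times L^2$;
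\item[-] on $B^\circ=\{s\in(0,S):d_0(\sft(s),\sfq(s))>0\}$, $\sft$ is locally
constant and $(\sfu,\sfp)$ is locally absolutely continuous in $V\times P$.
\end{itemize}
It is a \emph{BV solution} if, in addition, for all $s\in[0,S]$
\begin{equation}\label{EDB}
\cE_0(\sft(s),\sfq(s))+\int_0^s\cM(\sft,\sfq,\sft',\sfq')
=\cE_0(\sft(0),\sfq(0))+\int_0^s\partial_t\cE_0(\sft,\sfq)\,\sft'.
\end{equation}
\end{definition}

\subsection*{Convergence of the reparameterized solutions}
Let $\eps_k,\nu_k,\mu_k\to0$ with $\nu_k\le\mu_k$, and let $q_k$ be any
corresponding viscous solutions. Their Energy-Dissipation arclength is
\[
s_k(t)=\int_0^t\Big(1+\sqrt{\mu_k}\|u_k'\|_{H^1}+\|z_k'\|_Z+\|p_k'\|_1
+\sqrt{\mu_k}\|p_k'\|_2+\|e_k'\|_2+y_k|q_k'|_{\nu_k}\Big).
\]
Put $S_k=s_k(T)$, $\sft_k=s_k^{-1}$, $\sfq_k=q_k\circ\sft_k$ and
$\sfe_k=e_k\circ\sft_k$, all extended as constants beyond $S_k$.

\begin{theorem}\label{main}
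Under the assumptions of Section \ref{s2}, there are a subsequence with
$S_k\to S<\infty$ and an admissible curve $(\sft,\sfq)$ on $[0,S]$, with
$\sft(0)=0$, $\sft(S)=T$ and $\sfq(0)=q_0$, such that:
\begin{enumerate}
\item for every $s\in[0,S]$, $\sft_k(s)\to\sft(s)$,
$(\sfz_k,\sfe_k)(s)\to(\sfz,\sfe)(s)$ weakly in $Z\times L^2$, and
$(\sfu_k,\sfp_k)(s)\to(\sfu,\sfp)(s)$ weakly$^*$ in
$\BD(\Omega)\times\mathrm M_{\mathrm b}(\Omega\cup\GD;\mathbb M_\D)$;
\item with $\sfw=w\circ\sft$, and with $d_0|(\sfu',\sfp')|=0$ off $B^\circ$, we
have a.e.
\[
\sft'+\|\sfz'\|_Z+\|\sfp'\|_1+\|\sfe'\|_2+d_0|(\sfu',\sfp')|\le C,\qquad
\|\sfu'\|_{\BD}\le C(1+\|\sfw'\|_{H^1});
\]
\item $(\sft,\sfq)$ is a BV solution.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: Compactness.}
By \eqref{ptw} and Proposition \ref{len}, $T\le S_k\le C$. By the choice of $s_k$
and \eqref{en}, the functions $\sft_k,\sfz_k,\sfe_k,\sfp_k$ are equi-Lipschitz,
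and so is
\[
G_k:=\cG(\sfz_k,\sfe_k)+\tfrac{\mu_k}2\|\sfp_k\|_2^2 .
\]
Let $\sfw_k=w\circ\sft_k$. Since $\|\sfu_k'\|_{\BD}\le C(1+\|\sfw_k'\|_{H^1})$, the
$\sfu_k$ are equicontinuous. The Arzel\`a--Ascoli theorem for weak$^*$ topologies
gives (1), the values at the endpoints, absolute continuity, and all of (2)
except the bound on $d_0|(\sfu',\sfp')|$. We may also assume $G_k\to G$
uniformly. Then $G$ is Lipschitz and
\begin{equation}\label{G}
G\ge\cG(\sfz,\sfe),\qquad G(0)=\cG(z_0,e_0).
\end{equation}

Write $d_k(s),\td_k(s)$ for the slopes along $(\sft_k,\sfq_k)$, and
$d_0(s),\td(s)$ for those along the limit. The slopes are suprema, and
$\|\mu_k\sfp_k\|_2\le C\sqrt{\mu_k}$. Hence \eqref{usc} and equicontinuity give
\begin{equation}\label{lsc}
d_0(s)\le\liminf_{k\to\infty,\ \tilde s\to s}d_k(\tilde s),\qquad
\td(s)\le\liminf_{k\to\infty,\ \tilde s\to s}\td_k(\tilde s).
\end{equation}
For the same reason $d_0$ is lower semicontinuous, so $B^\circ$ is open.

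\textbf{Step 2: The regimes of the limit curve.}
By \eqref{speed} and \eqref{en},
\begin{equation}\label{ybd}
\int_0^Ty_k^2\,dt\le C\eps_k,\qquad\int_0^Ty_k\|z_k'\|_2\,dt\le C .
\end{equation}
By \eqref{DI}, $y_k(t_1)\ge y_k(t_2)-C$ for a.e.\ $t_1<t_2$. Fix $s\in(0,S)$ and
let $I_k=[\sft_k(s-h),\sft_k(s+h)]$, with $h$ small and $k$ large.

(a) If $d_0(s)+\td(s)>0$, then $y_k\ge c$ on $I_k$ by \eqref{lsc}. So $|I_k|\to0$
by \eqref{ybd}, and $\sft$ is constant near $s$.

(b) If $d_0(s)>0$, then $y_k\ge2c/\sqrt{\nu_k}$ on $I_k$. Hence
$y_k\ge c/\sqrt{\nu_k}$ a.e.\ on $[0,\sft_k(s+h)]$, and \eqref{ybd} gives
$\sfz=z_0$ on $[0,s+h]$. The choice of $s_k$ ensures that
\[
d_k|(\sfu_k',\sfp_k')|\le\sqrt{\nu_k}\,y_k(\sft_k)\,|(\sfu_k',\sfp_k')|\le1 .
\]
Thus $(\sfu_k,\sfp_k)$ is equi-Lipschitz in $V\times P$ on $[0,s+h]$, and it
converges there weakly at each point. With \eqref{lsc} we also get
$d_0|(\sfu',\sfp')|\le1$ a.e.\ on $B^\circ$.

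(c) If $d_0(s)=0$, then $\td(s)<\infty$. Otherwise, for every $N$, the argument
in (b) gives $y_k\ge N$ a.e.\ on $[0,\sft_k(s)]$ for large $k$. Then
$\sfz(s)=z_0$ by \eqref{ybd}. But $d_0(s)=0$ implies $\sfe(s)\in L^4$. Since
$\bC'\ge0$, for $\zeta\le0$ we get
\[
-\la\D_z\cG(z_0,\sfe(s)),\zeta\ra\le
\big(\|\D_z\cG(z_0,e_0)\|_2+C\|\sfe(s)\|_4^2\big)\|\zeta\|_2 ,
\]
which contradicts $\td(s)=\infty$.

So the curve is admissible and (2) holds. Moreover, with $0\cdot\infty=0$,
\begin{equation}\label{M}
\cM(\sft,\sfq,\sft',\sfq')=\cR(\sfz')+\cH(\sfz,\sfp')+d_0|(\sfu',\sfp')|
+\td\|\sfz'\|_2\qquad\text{a.e.}
\end{equation}

\textbf{Step 3: The Energy-Dissipation balance.}
Let $\Delta$ denote the increment over $[s,s+h]\subset(0,S)$. Put
$\Lambda_k(s)=s+\int_0^{\sft_k(s)}L$, which converges to the absolutely continuous
function $\Lambda(s)=s+\int_0^{\sft(s)}L$. On $[s,s+h]$, the variations of
$\sfu_k,\sfz_k,\sfp_k,\sfw_k$, $F\circ\sft_k$ and $\sigma_k=\bC(\sfz_k)\sfe_k$ are
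at most $C\Delta\Lambda_k$.

Choose $c_1\in[0,d_0(s))$, or $c_1=0$ if $d_0(s)=0$. Choose $c_2$ likewise for
$\td(s)$. By \eqref{lsc}, $d_k\ge c_1$ and $\td_k\ge c_2$ on $[s,s+h]$ for small
$h$ and large $k$. Integrate \eqref{EI}, freeze $\sfz_k$, $F$ and $\sigma_k$ at
$s$, and use Jensen's inequality:
\begin{multline*}
\Delta G_k+\cR(\Delta\sfz_k)+\cN(\sft_k(s),\sfz_k(s);\Delta\sfu_k,\Delta\sfp_k)
+c_1|(\Delta\sfu_k,\Delta\sfp_k)|+c_2\|\Delta\sfz_k\|_2\\
\le\int\sigma_k(s):\E\Delta\sfw_k+C(\Delta\Lambda_k)^2 .
\end{multline*}
By \eqref{lipH} and Lemma \ref{dual}(2), the same inequality holds for the limit
curve. Divide it by $h$ and let $h\downarrow0$, using Lemma \ref{dual}(2) again.
Then let $c_1\uparrow d_0(s)$ and $c_2\uparrow\td(s)$. In view of \eqref{M}, we
obtain for a.e.\ $s$
\begin{equation}\label{up}
G'+\cM\le\la F(\sft),\sfu'\ra+\int\sigma:\E\sfw'.
\end{equation}

Conversely, $\cG(\sfz,\sfe)$ is Lipschitz, with derivative
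$\int\sigma:\sfe'+\la\D_z\cG,\sfz'\ra$. Almost everywhere,
\begin{gather*}
-\la\D_z\cG,\sfz'\ra\le\cR(\sfz')+\td\|\sfz'\|_2,\\
\la F(\sft),\sfu'\ra-\int\sigma:(\sfe'-\E\sfw')\le\cH(\sfz,\sfp')+d_0|(\sfu',\sfp')|.
\end{gather*}
The first inequality is the definition of $\td$. The second is the definition of
$d_0$ on $B^\circ$, and Lemma \ref{dual}(1) elsewhere. So the reverse of
\eqref{up} holds with $\cG(\sfz,\sfe)$ in place of $G$. Hence $G-\cG(\sfz,\sfe)$ is
nonincreasing. By \eqref{G} it vanishes, and \eqref{up} is an equality.

Finally, at a.e.\ Lebesgue point of $|\E\sfu'|(\Omega)$ the difference quotients
of $\sfu$ converge strictly in $\BD(\Omega)$. Their traces then converge in
$L^1(\partial\Omega)$ \cite{Bab}. So the product rule applies to
$\la F(\sft),\sfu+\sfw\ra$, and equality in \eqref{up} reads
$\frac d{ds}\cE_0(\sft,\sfq)+\cM=\partial_t\cE_0(\sft,\sfq)\sft'$. This is
\eqref{EDB}.
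\end{proof}

\begin{remark}\label{remw}
In \cite{CR}, assertion (2) is stated with $\|\sfu'\|_{\BD}\le C$. This follows
from (2) if $w$ is Lipschitz. For general $w$ it holds after adding
$\|w'\|_{H^1}\le J$ to the integrand of $s_k$, which changes nothing in the proof.
Without one of these provisions it can fail. Take $F=0$, $\bC=\bD=\mathrm{Id}$,
$q_0=(0,1,0)$, $\kappa$ large, and $w(t)\in V$ with $w(0)=0$ and $\E w$ uniformly
small. Then $z=1$, $p=0$ and $\eps\nu u'=-(u+w)$ give a viscous solution, and in
the limit $\sft(s)=s$ and $\sfu=-w$.

The proof is also unchanged if the last term of $s_k$ is replaced by
$\sqrt{\nu_k}\,y_k|(u_k',p_k')|$.
\end{remark}

\appendix
\section{Proof of the \L ojasiewicz-type inequality}
\subsection{Local tools}
Let $B=B(x,R)$, with $x\in\overline\Omega$ and $R\le R_1$ for a small fixed $R_1$.
We write $aB=B(x,aR)$, and call a ball \emph{comparable} if its radius is at
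least $cR$. For a fixed large $N$, put $B^*=NB$. There is an open set $D$,
star-shaped with respect to a comparable ball, with
\[
\Omega\cap3B\subset D\subset\Omega\cap B^*.
\]
Indeed, take $3B$ itself, or the part of a tall cylinder above a Lipschitz graph.
The regularity of $\Sigma$ has two consequences.
\begin{itemize}
\item[-] If $B$ meets $\GD$, then $2B\setminus\Gamma$ contains a comparable ball
centered on $\GD$.
\item[-] If $2B$ meets $\GN$, then $3B\setminus\overline{\GD}$ contains a
comparable ball centered on $\GN$.
\end{itemize}

Let $X$ be a comparable ball in $3B$, or the annulus
$3B\setminus\frac12\overline B$. By the Sobolev--Korn inequalities \cite{Tem} and
scaling, each $v\in H^1(X)$ has an infinitesimal rigid motion $\fr$ with
\begin{equation}\label{K}
R^{n/4}\|v-\fr\|_{L^{4/3}(X)}\le CR\|\E v\|_{L^1(X)},\qquad
\|v-\fr\|_{L^2(X)}\le CR\|\E v\|_{L^2(X)}.
\end{equation}
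The norms of an affine map on $3B$ are controlled by those on any comparable
sub-ball. So we may take $\fr=0$ if $v$ vanishes on a comparable ball in $X$. We
also need a variant of \eqref{K}, based on a representation formula as in
\cite{Res}.

\begin{lemma}\label{korn}
For $\delta\in(0,1)$ let $D^\delta=\{b\in D:\dist(b,\partial D)>\delta R\}$. Then
\eqref{K} holds for $X=D$, with $\|\E v\|_{L^j(X)}$ replaced by
$\delta^{1/4}\|\E v\|_{L^j(D)}+\|\E v\|_{L^j(D^\delta)}$ for $j=1,2$.
\end{lemma}
\begin{proof}
By density let $v$ be smooth. Let $D$ be star-shaped with respect to $2B_0$, and
take $\vartheta\in C_c^\infty(B_0)$ with $\int\vartheta=1$ and
$|\nabla\vartheta|\le CR^{-n-1}$. For $a\in D$ and $b\in B_0$,
\[
(v(a)-v(b))\cdot(a-b)=\int_0^1\E v(a+t(b-a))(a-b)\cdot(a-b)\,dt .
\]
Multiply by $\nabla\vartheta(b)$ and integrate in $b$. The left side becomes
$v(a)$ minus an affine map with symmetric gradient $\int\vartheta\E v$. On the
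right, substitute $b'=a+t(b-a)$, and note that
$\dist(b',\partial D)\ge ctR\ge c|a-b'|$. For a suitable $\fr$ we obtain
\[
|v-\fr|(a)\le C\int_{\{b'\in D:\ |a-b'|\le C\dist(b',\partial D)\}}
\frac{|\E v(b')|}{|a-b'|^{n-1}}\,db' .
\]
For $b'\notin D^\delta$ the kernel is cut off at distance $C\delta R$. Its
$L^{4/3}$ and $L^1$ norms are then $C(\delta R)^{1-n/4}$ and $C\delta R$. Apply
Young's convolution inequality separately on $D^\delta$ and $D\setminus D^\delta$.
\end{proof}

\begin{lemma}\label{bog}
If $\Phi\in V$ is supported in $2B$, there is $\psi\in V$, vanishing outside $D$,
with $\dv\psi=\dv\Phi$ and $\|\nabla\psi\|_j\le C\|\dv\Phi\|_j$ for $j=\frac43,2$.
If $\Phi\in H^1_0(\Omega)$, then $\psi\in H^1_0(\Omega)$.
\end{lemma}
\begin{proof}
On $D$, Bogovskii's operator inverts the divergence on functions of mean zero,
with zero boundary values and these bounds \cite[Lemma III.3.1]{Gal}. This
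settles the case $\int\dv\Phi=0$. Otherwise $2B$ meets $\GN$. Take a cutoff
function of the comparable ball centered on $\GN$, and multiply it by a vector in
the vertical direction of the Lipschitz graph. After normalization this gives
$\chi\in V$ with $\int\dv\chi=1$ and $|\nabla\chi|\le CR^{-n}$. Apply the operator
to $\dv\Phi-(\int\dv\Phi)\dv\chi$, and add $(\int\dv\Phi)\chi$.
\end{proof}

\subsection{Proof of Lemma \ref{loj}}
Fix a time at which \eqref{VI} and \eqref{ptw} hold. Put $d=d_\mu$, $M=\eps\nu J$
and
\[
(v,\eta,\pi)=\eps\nu(u',e'-\E w',p'),\qquad h=|\eta|+\mu|p|,\qquad U=|\pi|+h,
\]
all extended by zero. Then $\E v=\eta+\pi$ in $\Omega$, $d=|(v,\pi)|$, and by
\eqref{ptw}
\[
\|\pi\|_1+\|\eta\|_2+d^2+\sqrt\mu\,d\le CM .
\]
This proves the lemma if $d\le\sqrt\mu$. It also does so if
$\lambda:=(d+\sqrt\mu/d)^{1/2}$ exceeds a fixed constant. It remains to show that
$d^2\le C\lambda^\beta M$ for small $\lambda$. The exponent $\beta>0$ may decrease
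from line to line. For small $\lambda$, \eqref{en} gives
\[
cd\le\|U\|_2\le Cd,\qquad\|U\|_2\|h\|_2\le Cd(\|\eta\|_2+\sqrt\mu)\le C\lambda^2M .
\]

By \eqref{VI}, the stress $\hat\sigma=\sigma+\bD\E v$ satisfies
$\int\hat\sigma:\E\psi=\la F,\psi\ra$ on $V$. Moreover
$\hat\sigma_\D=\sigma_K+b$, with $b=\pi+\mu p+(\bD\E v)_\D$ and
\begin{equation}\label{b}
\sigma_K\in K(z),\qquad\sigma_K:\pi=H(z,\pi),\qquad|b|\le CU,\qquad
b:\pi\ge U^2-ChU .
\end{equation}
We use the measure $\fm(O)=\int_{O\cap\Omega}(|\E v|+U^2)$, whose mass is at most
$CM$. For a ball $B$ as above we set
\begin{align*}
\nn{\xi}&=R^{n/4}\|\xi\|_{4/3}+\|U\|_{L^2(B^*)}\|\xi\|_2,\\
\err(B)&=R^{n/2}\|\eta\|_{L^2(B^*)}+\|U\|_{L^2(B^*)}\|h\|_{L^2(B^*)} .
\end{align*}
H\"older's inequality gives $\int(1+U)|\xi|\le C\nn{\xi}$ if $\xi$ vanishes outside
$B^*$, and $\nn{1_B\eta}\le C\err(B)$. If the balls $B_i^*$ have bounded overlap,
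then
\begin{equation}\label{err}
\sum_i\err(B_i)\le C\big(|\textstyle\bigcup_iB_i^*|^{1/2}+\lambda^2\big)M .
\end{equation}
Let $\varphi\in C_c^\infty(B;[0,1])$ equal $1$ on $\frac12B$, with
$|\nabla^j\varphi|\le CR^{-j}$ for $j=1,2$. Given a rigid motion $\fr$, which must
be zero if $B$ meets $\GD$, put
\[
\Phi=\varphi(v-\fr)\in V,\qquad\xi=\varphi\eta+(v-\fr)\odot\nabla\varphi,
\qquad\text{so that }\E\Phi=\varphi\pi+\xi\text{ and }\dv\Phi=\tr\xi .
\]

\textbf{Step 1: $\fm$ does not concentrate at $\Gamma$ or at points.}
Let $\Gamma_R$ be the $R$-neighborhood of $\Gamma$. We claim that
\begin{equation}\label{dec}
\fm(\Gamma_R)+\fm(B(x,R))\le C(R^\beta+\lambda^2)M
\qquad(x\in\overline\Omega,\ R>0).
\end{equation}
Take $\psi$ from Lemma \ref{bog}. Since $\Phi-\psi\in V$ is divergence-free,
\[
\int\varphi(\hat\sigma-\rho)_\D:\pi=-\int(\hat\sigma-\rho)_\D:(\xi-\E\psi)
\le C\nn{1_\Omega\xi}.
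\]
By \eqref{safe} and \eqref{b}, this yields
\begin{equation}\label{cacc}
\fm(\tfrac12B)\le C\nn{1_\Omega(v-\fr)\odot\nabla\varphi}+C\err(B).
\end{equation}

Let $x\in\Gamma$, let $\delta$ be small, and take $\fr$ from Lemma \ref{korn}. As
$D^\delta$ misses $\Gamma_{\delta R}$ and $|\E v|\le U$,
\begin{equation}\label{vr}
R^{-1}\nn{1_D(v-\fr)}\le C\delta^{1/4}\fm(B^*)
+C\big(\fm(B^*)\,\fm(B^*\setminus\Gamma_{\delta R})\big)^{1/2}.
\end{equation}
If $B$ meets $\GD$, then \eqref{vr} also holds with $\fr=0$. To see this, take a
comparable ball $X\subset2B\setminus\Gamma_{\delta R}$ centered on $\GD$. Then
$v\in H^1(X)$, and by \eqref{cone} both $X\cap\Omega$ and $X\setminus\Omega$ contain
comparable balls. So \eqref{K} holds on $X$ without rigid motion, and
$\nn{1_D\fr}\le C\nn{1_Xv}+C\nn{1_D(v-\fr)}$ obeys the required bound.

Cover $\Gamma_{R/4}$ by balls $\frac12B_i$ whose centers form a maximal
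$R/4$-separated subset of $\Gamma$. Summing \eqref{cacc}, and using \eqref{vr},
\eqref{err} and Young's inequality, we get
\[
\fm(\Gamma_{\delta R})\le C\delta^{1/4}\fm(\Gamma_{NR})
+C_\delta\big(\fm(\Gamma_{NR})-\fm(\Gamma_{\delta R})\big)+C(R^{1/2}+\lambda^2)M .
\]
Fix $\delta$ with $C\delta^{1/4}\le\frac12$, and add
$C_\delta\fm(\Gamma_{\delta R})$ to both sides:
\[
\fm(\Gamma_{\delta R})\le\frac{C_\delta+1/2}{C_\delta+1}\,\fm(\Gamma_{NR})
+C(R^{1/2}+\lambda^2)M .
\]
Iteration proves \eqref{dec} for $\Gamma_R$.

Now let $x\in\overline\Omega$ and $R_2=\min\{R_1,\dist(x,\Gamma)/3\}$. For
$R\ge R_2$, the bound for $B(x,R)$ is trivial or follows from the one for
$\Gamma_{4R}$. For $R\le R_2$ we have $v\in H^1(3B)$. Apply \eqref{K} on the annulus
$X=3B\setminus\frac12\overline B$, outside which $\nabla\varphi=0$. If $B$ meets
$\GD$, then $X\setminus\Omega$ contains a comparable ball by \eqref{cone}, so
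$\fr=0$ is allowed. Hence \eqref{cacc} gives
\[
\fm(\tfrac12B)\le\tfrac12\fm(B^*)+C\big(\fm(B^*)-\fm(\tfrac12B)\big)
+C(R^{1/2}+\lambda^2)M .
\]
The same iteration yields
$\fm(B)\le C(R/R_2)^\beta\fm(B(x,NR_2))+C(R^\beta+\lambda^2)M$. The bound at radius
$NR_2$ is already known, so \eqref{dec} follows.

\textbf{Step 2: Mollification away from $\Gamma$.}
Suppose that $3B\cap\Gamma=\emptyset$ and $\int_{B^*}U^2\le C\lambda^2R^n$. We claim
that
\begin{equation}\label{loc}
\int_{\frac12B}U^2\le C\big(\lambda^\beta+\|f\|_{L^n(\Omega\cap B^*)}\big)\fm(B^*)
+C\err(B).
\end{equation}
Take $\fr$ from \eqref{K} on $X=3B$, with $\fr=0$ if $B$ meets $\partial\Omega$.
Then $\Phi\in H^1_0(\Omega)$. Let $\gamma=\lambda^{1/n}$, and mollify inward at
scale $r=\gamma R$. Apply Lemma \ref{bog} to $\Phi-\Phi_r$, and test the
equilibrium equation by the divergence-free field
$\Theta=\Phi-\Phi_r-\psi\in H^1_0(\Omega)$:
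\[
\int\varphi\,b:\pi=\int\sigma_K:\big((\varphi\pi)_r-\varphi\pi\big)
+\int b:(\varphi\pi)_r-\int\hat\sigma_\D:(\xi-\xi_r-\E\psi)+\int f\cdot\Theta .
\]
Call the four terms on the right $I_1,\dots,I_4$. By \eqref{moll} and \eqref{b},
$I_1\le Cr^\theta\fm(B^*)+C\err(B)$. Next,
\[
I_2\le C\lambda R^{n/2}r^{-n/2}\|\varphi\pi\|_1\le C\lambda^{1/2}\fm(B^*)+C\err(B),
\qquad I_3\le C\nn{\xi-\xi_r}.
\]
The inequality $\|\Theta\|_{n/(n-1)}\le C\|\E\Theta\|_1$ \cite{Tem} gives
\[
I_4\le C\|f\|_{L^n(\Omega\cap B^*)}\big(\|\varphi\pi\|_1+\nn{\xi-\xi_r}\big).
\]
By \eqref{b}, the claim therefore follows once we show
\begin{equation}\label{xi}
\nn{\xi-\xi_r}\le C\gamma^{1/4}\fm(B^*)+C\err(B).
\end{equation}

The part $\varphi\eta$ of $\xi$ contributes at most $C\err(B)$. The entries of the
other part are combinations of components of the compactly supported fields
$\chi=(v-\fr)\partial_i\varphi$. By \eqref{K},
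$\|\E\chi\|_j\le CR^{-1}\|\E v\|_{L^j(3B)}$ for $j=1,2$. The identity
$\Delta\chi=2\dv\E\chi-\nabla\tr\E\chi$ gives $\chi=k*\E\chi$, with $k$ smooth away
from $0$ and homogeneous of degree $1-n$. By scaling,
$\|k(\cdot-a)-k\|_{L^{4/3}(\R^n)}\le C|a|^{1-n/4}$. Using also Korn's inequality in
$\R^n$, we find
\[
\|\chi-\chi_r\|_{4/3}\le Cr^{1-n/4}\|\E\chi\|_1,\qquad
\|\chi-\chi_r\|_2\le Cr\|\E\chi\|_2 .
\]
This proves \eqref{xi}.

\textbf{Step 3: Covering.}
Let $O\subset\R^n$ be the open set where the uncentered maximal function of $U^2$
exceeds $\lambda^2$. The maximal inequality gives
$|O|\le Cd^2/\lambda^2\le C\lambda^2$. Off $O$ we have $U\le\lambda$ a.e., so
\[
\int_{\Omega\setminus O}U^2\le\lambda\|\pi\|_1+\|U\|_2\|h\|_2\le C\lambda M .
\]
Take a Whitney covering of $O\cap\Omega$ by balls $\frac12B_i$, with centers
$x_i\in O\cap\Omega$ and $R_i=\dist(x_i,\R^n\setminus O)/(2N)$, such that the balls
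$B_i^*\subset O$ have bounded overlap. Then $R_i\le C\lambda^{2/n}\le R_1$. Also
$\int_{B_i^*}U^2\le C\lambda^2R_i^n$, because $3B_i^*\not\subset O$.

The balls with $3B_i\cap\Gamma\ne\emptyset$ lie in $\Gamma_{C\lambda^{2/n}}$. By
\eqref{dec}, their union contributes at most $C\lambda^\beta M$ to $\int U^2$. Over
the other balls we sum \eqref{loc}. The errors add up to at most $C\lambda M$, by
\eqref{err}. Finally, H\"older's inequality and \eqref{dec} give
\[
\sum_i\|f\|_{L^n(\Omega\cap B_i^*)}\fm(B_i^*)
\le C\|f\|_n\Big(\sup_i\fm(B_i^*)\Big)^{1/n}M^{1-1/n}\le C\lambda^\beta M .
\]
Altogether $d^2\le C\|U\|_2^2\le C\lambda^\beta M$. \qed

\end{document}
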